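\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\let\setminus=\smallsetminus
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\let\phi=\varphi
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}
\newcommand{\vs}{\fw{s}}
\newcommand{\sv}{\bw{s}}
\newcommand{\vt}{\fw{t}}
\newcommand{\tv}{\bw{t}}
\newcommand{\vu}{\fw{u}}
\newcommand{\uv}{\bw{u}}
\newcommand{\vN}{\fw{N}}

\begin{document}

\title{A short proof of the canonical graph-decomposition theorem}
\author{Claude}
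\date{Autonomous unpublished manuscript}
\keywords{Graph-decomposition, local covering, tangle, canonical tree-decomposition, accessibility}
\subjclass[2020]{05C83, 57M15, 05C25, 05C40, 05C63}

\begin{abstract}
Diestel, Jacobs, Knappe and Kurkofka proved that every finite graph has, for each $r>0$, a canonical decomposition that displays its $r$-global structure, and that the same holds for connected, locally finite, quasi-transitive graphs. We give a short proof that assumes only elementary covering space theory.

The original proof deals with the ends of the $r$-local cover first, and with its other tangles afterwards. We treat all tangles at once, by a single count of orbits adapted from Hamann's work on edge cuts. The count also bounds the size of the graph on which the decomposition is modelled.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A tree-decomposition describes the overall shape of a graph well only if that shape resembles a tree. Diestel, Jacobs, Knappe and Kurkofka~\cite{DJKK} found a way round this restriction. They unfold the long cycles of a graph~$G$ in a covering graph, decompose that cover along its tangles, and fold the result back on to~$G$. The parts obtained are arranged along a graph~$H$ that may have cycles. The only choice involved is that of an integer~$r$, the length up to which cycles count as local.

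The purpose of this paper is to give a short proof of their main result:

\begin{mainresult}[{\cite[Theorem~1]{DJKK}}]\label{thm:finite}
For every finite graph~$G$ and every integer $r>0$, there is exactly one canonical decomposition of~$G$ that displays its $r$-global structure. Its model $H(G,r)$ is a finite graph.
\end{mainresult}

\noindent
The terms used here are explained in Section~\ref{sec:recipe} and defined formally in Definition~\ref{def:global}. We prove the result in the most general form it has in~\cite{DJKK}, which includes finitely generated groups:

\begin{mainresult}[{\cite[Theorems~2 and~5.5]{DJKK}}]\label{thm:general}
For every connected, locally finite, quasi-transitive graph~$G$ and every integer $r>0$, there is exactly one canonical decomposition of~$G$ that displays its $r$-global structure, and it has finite spread. In particular, this holds for the Cayley graph of any group with respect to a finite generating set.
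\end{mainresult}

\subsection{The construction}\label{sec:recipe}

The decomposition is specified by a recipe. One first passes to the \emph{$r$-local cover}~$G_r$, the largest cover of~$G$ in which all the cycles of length at most~$r$ lift to cycles. For every two distinguishable tangles of~$G_r$ one then considers the separations of least order that distinguish them, and keeps those that cross the fewest other separations of this kind. The resulting set $N(G_r)$, together with the group of deck transformations, is the \emph{$r$-global structure} of~$G$. This set induces a tree-decomposition of~$G_r$, whose quotient under the deck transformations is the decomposition that \emph{displays} that structure.

What has to be proved is that the recipe works. The difficult point is that $G_r$ is \emph{tangle-accessible}: that separations of bounded order suffice to distinguish its tangles.

\subsection{Overview of the proof}

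In~\cite[Sections~6--8]{DJKK}, tangle-accessibility is reached in several stages. Hamann's accessibility theorem~\cite{Hamann}, which rests on the structure theory of Dicks and Dunwoody~\cite{DD}, bounds the order needed to distinguish the ends of~$G_r$. A theorem of Elbracht, Kneip and Teegen~\cite{EKT} supplies an auxiliary tree of tangles. Its end-distinguishing separations define a tree-decomposition, whose parts are enlarged, following~\cite{HLMR}, until they are connected, quasi-transitive and at most one-ended. A separate argument for one-ended graphs then controls the remaining separations. We know of no other proof. The later reconstruction of these decompositions from local separations~\cite{JKK} is guaranteed only for separations below a certain order.

Our proof needs none of these stages, and makes no use of ends. It rests on the following observation (Lemma~\ref{lem:key}):
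\begin{quote}\itshape
In a nested set of tight separations of~$G_r$ of bounded order, every oriented separation is the greatest one with its restriction to some ball of radius $r/2+1$.
\end{quote}
Up to symmetry there are only finitely many such balls and restrictions. So an invariant set of this kind has at most $M$ orbits, where $M$ does not depend on the bound on the order. We apply this to the sets~$N_k$ obtained by running the recipe with separations of order at most~$k$ only. Each~$N_k$ contains a separation of every order up to~$k$ that is needed to distinguish some two tangles. Hence at most $M$ orders are ever needed, and $G_r$ is tangle-accessible.

The closest earlier argument is Hamann's~\cite[proof of Theorem~3.1]{Hamann}, a combinatorial counterpart of Dunwoody's proof that finitely presented groups are accessible~\cite{Dunwoody85}. Hamann bounds the number of orbits of a nested set of edge cuts by considering the extremal cuts with a given restriction to a cycle, and we take this idea from him. Our contribution is to make the count work for vertex separations, with balls in place of cycles, and to apply it directly to the separations that distinguish tangles.

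The other ingredients are known, and are credited where they appear. We prove all of them, including the theorem of Carmesin and Kurkofka~\cite{CK} that makes the sets~$N_k$ nested.

\subsection{A by-product of the proof}

Call a graph \emph{$r$-generated} if it is connected and locally finite, and its binary cycle space is generated by its cycles of length at most~$r$. Local covers $G_r$ of locally finite graphs are examples. A separation is \emph{relevant} if it has least order among those that distinguish some given two tangles.

\begin{mainresult}\label{thm:orders}
Let $X$ be an $r$-generated graph with only $n<\infty$ orbits of vertices under $\Aut(X)$, in which every ball of radius $r/2+1$ has at most $m$ vertices. Then the relevant separations of~$X$ have at most $3^mn$ different orders. In particular, $X$ is tangle-accessible.
\end{mainresult}

\noindent
The last assertion also follows by combining~\cite{Hamann} with~\cite[Theorem~3]{DJKK}, which says that accessible, locally finite, quasi-transitive graphs are tangle-accessible. We neither use nor reprove the latter result. Our count shows in addition that, for fixed~$r$ and bounded degree, the size of $H(G,r)$ is at most linear in~$|G|$.

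\subsection{Structure of the paper}

Section~\ref{sec:terms} fixes terminology. Sections~\ref{sec:dec} and~\ref{sec:local} provide the facts we need about decompositions and local covers. In Section~\ref{sec:global} we define the $r$-global structure and show that the sets~$N_k$ are nested. Section~\ref{sec:count} contains the count and the proof of Theorem~\ref{thm:orders}; it can be read directly after Section~\ref{sec:local} if Lemmas~\ref{lem:tight} and~\ref{lem:nested} are granted. Theorems~\ref{thm:finite} and~\ref{thm:general} are deduced in Section~\ref{sec:main}.

\section{Terminology}\label{sec:terms}

\subsection{Graphs and groups}

Graphs may have loops and parallel edges. A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits on its vertices. When a group $\Gamma$ acts on a graph~$T$, the \emph{orbit graph} $T/\Gamma$ has the orbits of vertices and edges as its vertices and edges, with the inherited incidences. We write $\partial K$ for the set of vertices outside~$K$ that have a neighbour in~$K$.

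Throughout, $r>0$ is an integer, and $X$ is a connected, locally finite graph with vertex set~$V$. Note that $X-S$ has only finitely many components whenever $S$ is finite. A cycle is \emph{short} if its length is at most~$r$, and two vertices are \emph{close} if their distance is at most~$r/2$.

\subsection{Separations}

A \emph{separation} of~$X$ is a pair $s=\{A,B\}$ of vertex sets with $X[A]\cup X[B]=X$. Its \emph{separator} is $S=A\cap B$, and its \emph{order} is $|s|=|S|$. All our separations have finite order. We call~$s$ \emph{proper} if $A,B\ne V$, and \emph{tight} if each of $A$ and~$B$ contains a component~$K$ of $X-S$ with $\partial K=S$. Tight separations are proper, and proper separations have non-empty separators.

The \emph{orientations} of~$s$ are $(A,B)$ and $(B,A)$; if one is called~$\vs$, the other is~$\sv$. We write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. Two separations are \emph{nested} if they have comparable orientations, and \emph{cross} otherwise. A set~$N$ of separations is \emph{nested} if no two of its elements cross, and \emph{point-finite} if every vertex lies in the separators of only finitely many of its elements. The set of all orientations of elements of~$N$ is~$\vN$. An \emph{orientation of}~$N$ is a subset of~$\vN$ that contains exactly one orientation of each element of~$N$.

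For $\vs=(A,B)$ and $\vt=(C,D)$ put $\vs\vee\vt:=(A\cup C,B\cap D)$. The four separations obtained in this way from $s$ and~$t$ are their \emph{corners}. The corners $\vs\vee\vt$ and $\sv\vee\tv$ are \emph{opposite}, and counting vertices shows that
\begin{equation}\label{eq:modular}
|\vs\vee\vt|+|\sv\vee\tv|=|s|+|t|.
\end{equation}

\subsection{Covering spaces}

Covers are connected. We use the following facts from~\cite[Sections~1.3 and~1.A]{Hatcher}. Covers of graphs are graphs, and walks lift uniquely once their first vertex has been lifted. A covering $p\colon X\to G$ maps $\pi_1(X)$ isomorphically on to a subgroup of $\pi_1(G)$, its \emph{characteristic subgroup}. Every subgroup arises in this way, from a covering that is unique up to isomorphism. If the subgroup is normal, the covering is called \emph{normal}, and its deck transformations act transitively on every fibre.

\section{Graph-decompositions}\label{sec:dec}

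\noindent
In this section we turn nested sets of separations into tree-decompositions, and project these along coverings.

\subsection{Decompositions}

A \emph{decomposition} of a graph~$G$ with \emph{model}~$H$ is a family $(V_h)_{h\in H}$ of vertex sets of~$G$, its \emph{bags}, indexed by the nodes of a graph~$H$ so that
\begin{enumerate}[label=(H\arabic*)]
\item $G=\bigcup_{h}G[V_h]$;
\item for every vertex~$v$ of~$G$, the set $W_v:=\{\,h : v\in V_h\,\}$ is connected in~$H$.
\end{enumerate}
It has \emph{finite spread} if every $W_v$ is finite. It is \emph{honest} if its bags are non-empty and the bags of adjacent nodes meet. As its \emph{parts} and \emph{co-parts} one may choose any subgraphs $G_h\subseteq G$ on~$V_h$ whose union is~$G$, and any connected subgraphs $H_v\subseteq H$ on~$W_v$.

A construction of decompositions is \emph{canonical} if it assigns to every graph isomorphism $\phi\colon G\to G'$ an isomorphism $\psi_\phi\colon H\to H'$ of the models such that $\phi(G_h)=G'_{\psi_\phi(h)}$ for all~$h$, and $\psi_{\phi'\phi}=\psi_{\phi'}\psi_\phi$. In particular, $\Aut(G)$ then acts on the decomposition of~$G$.

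A \emph{tree-decomposition} is a decomposition with non-empty bags whose model is a tree~$T$. Every edge~$e$ of~$T$ \emph{induces} a separation, whose two sides are the unions of the bags in the two components of $T-e$. If this defines a bijection from $E(T)$ to a set~$N$, we say that $N$ \emph{induces} the tree-decomposition.

\subsection{From nested sets to tree-decompositions}

Results like the following go back to Dunwoody~\cite{Dunwoody79}; see also~\cite[Lemma~2.7]{EKT}. As in Sageev's construction~\cite{Sageev}, we use orientations as nodes.

\begin{lemma}\label{lem:tree}
Every point-finite nested set $N$ of proper separations of~$X$ induces a tree-decomposition of~$X$. This is unique up to isomorphism, is honest, has finite spread, and depends canonically on the pair $(X,N)$.
\end{lemma}

\begin{proof}
Call an orientation $O$ of~$N$ \emph{consistent} if there are no $\vs,\vt\in O$ with $\sv\le\vt$, and let $V_O$ be the set of vertices that lie in~$B$ for all $(A,B)\in O$. Let $T$ be the graph whose nodes are the consistent orientations~$O$ with $V_O\ne\emptyset$. Two nodes are adjacent if they differ on exactly one separation, which we take as the \emph{label} of that edge. Every isomorphism $(X,N)\to(X',N')$ maps nodes to nodes and bags to bags, so this definition is canonical.

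To prove (H1), let a vertex or an edge of~$X$ be given. Enumerate~$V$, starting with that vertex or with the ends of that edge. Put $(A,B)$ in~$O$ if the first vertex outside $A\cap B$ lies in~$B$. Then $X[V_O]$ contains the given vertex or edge. Suppose $(A,B),(C,D)\in O$ satisfy $(B,A)\le(C,D)$, and let $b\in B\setminus A$ and $d\in D\setminus C$ be the vertices that decided these orientations. Then $b\in C\setminus D$ and $d\in A\setminus B$, so each of $b,d$ precedes the other. This is impossible, so $O$ is a node.

Next, let $\vs=(A,B)$ be maximal in a node~$O$. Replacing $\vs$ with~$\sv$ gives a consistent orientation~$O^*$. As $N$ is nested, every other element of~$O$ lies below $\vs$ or below~$\sv$. Hence
\begin{equation}\label{eq:flip}
\emptyset\ne A\cap B\subseteq V_O\cap V_{O^*},
\end{equation}
and $O^*$ is a node.

Now let $O,O'$ be distinct nodes, and fix a path in~$X$ from $V_O$ to~$V_{O'}$. This path meets the separator of every element of $O\setminus O'$, so that set is finite. Its maximal elements are maximal in~$O$, because $O'$ is consistent. Reversing such elements one at a time, we obtain an $O$--$O'$ path in~$T$ whose nodes are subsets of $O\cup O'$. All their bags contain $V_O\cap V_{O'}$. So $T$ is connected, (H2) holds, and \eqref{eq:flip} applies to every edge of~$T$. The spread is finite, since nodes whose bags contain~$v$ can differ only on separations with $v$ in their separator.

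Let $s=\{A,B\}\in N$. By (H1), some bag meets $A\setminus B$ and some bag meets $B\setminus A$. Their nodes orient~$s$ differently, so $s$ labels an edge $OO'$. Every other element of~$N$ has an orientation below $\vs$ or~$\sv$. This lies in one of $O,O'$ by consistency, and hence in both. Thus $s$ labels only one edge, and that edge separates the nodes containing $(A,B)$ from those containing $(B,A)$. So $T$ is a tree. The bags of the former nodes lie in~$B$ and those of the latter in~$A$. By (H1) and~\eqref{eq:flip}, the edge therefore induces~$s$.

For uniqueness, let $(V'_z)_{z\in T'}$ be any tree-decomposition induced by~$N$. Directing all the edges of~$T'$ towards a node~$z$ defines an orientation $O_z$ of~$N$, and $V_{O_z}=V'_z$ by (H1) and~(H2). For any two edges of~$T'$, the subtrees they cut off from~$z$ are disjoint, or one contains the other. So distinct $\vs,\vt\in O_z$ satisfy $\vs\le\tv$ or are comparable. Either way $\sv\le\vt$ is impossible, since $s$ and~$t$ are distinct and proper. Hence $O_z$ is a node of~$T$. The map $z\mapsto O_z$ is injective and sends the edge inducing~$s$ to the edge labelled~$s$, so it is an isomorphism $T'\to T$.
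\end{proof}

\noindent
The oriented edges of~$T$ correspond bijectively to~$\vN$. So a group that leaves $N$ invariant acts on this tree-decomposition in only one way.

\subsection{Projecting tree-decompositions}

The following is \cite[Construction~3.8]{DJKK}.

\begin{construction}\label{con:project}
Let $p\colon X\to G$ be a normal covering with group~$\cD$ of deck transformations. Let $N$ be a $\cD$-invariant set as in Lemma~\ref{lem:tree}, and let $(V_z)_{z\in T}$ be the tree-decomposition it induces. Put $H:=T/\cD$. For each node $h=\cD z$ of~$H$ let
\[
V_h:=p(V_z)\qquad\text{and}\qquad G_h:=p(X[V_z]).
\]
For each vertex $v$ of~$G$ pick a lift~$\hat v$, and let $H_v$ be the image in~$H$ of the subtree of~$T$ spanned by the nodes whose bags contain~$\hat v$. As $\cD$ preserves the fibres of~$p$ and is transitive on each, none of this depends on the choice of~$z$ or~$\hat v$.
\end{construction}

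\begin{lemma}\label{lem:project}
The family $(V_h)_{h\in H}$ is an honest decomposition of~$G$ of finite spread, with parts~$G_h$ and co-parts~$H_v$.
\end{lemma}

\begin{proof}
Every vertex or edge of~$G$ has a lift, which lies in some $X[V_z]$. So $G=\bigcup_hG_h$. We have $v\in V_h$ if and only if some bag $V_z$ with $z\in h$ contains a lift of~$v$, and by applying a deck transformation we may take this lift to be~$\hat v$. So $W_v$ is the node set of~$H_v$, which is the image of a finite tree. Honesty is inherited from $(V_z)_{z\in T}$.
\end{proof}

\section{Local coverings}\label{sec:local}

\noindent
In this section we show that local covers are $r$-generated, and that this keeps the vertices of a tight separator near each other.

\subsection{Definition and basic properties}

Let $G$ be a connected, locally finite graph with a base vertex~$v_0$. Let $\pi_1^r(G)$ be the subgroup of $\pi_1(G,v_0)$ generated by the walks $WQW^-$, where $W$ is any walk from~$v_0$, its reverse is~$W^-$, and $Q$ runs once round a short cycle. This subgroup is normal. The corresponding covering $p_r\colon G_r\to G$ is the \emph{$r$-local covering} of~$G$, and $\cD_r$ denotes its group of deck transformations. The next lemma collects facts from~\cite[Sections~3, 4 and~6]{DJKK}.

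\begin{lemma}\label{lem:cover}\leavevmode
\begin{enumerate}
\item The graph $G_r$ is $r$-generated.
\item Every isomorphism $\phi\colon G\to G'$ has a \emph{lift}: an isomorphism $\hat\phi\colon G_r\to G'_r$ such that $p'_r\hat\phi=\phi p_r$. Any two lifts differ by a deck transformation, and $\hat\phi\cD_r\hat\phi^{-1}=\cD'_r$.
\item If $G$ is quasi-transitive, then so is~$G_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $G_r$ is connected and locally finite. Its fundamental group is generated by the lifts, at its base vertex, of the walks $WQW^-$. These lifts are closed. By unique lifting they have the form $\hat W\hat Q\hat W^-$ with $\hat Q$ closed, and then $\hat Q$ runs once round a short cycle. Now send every closed walk to the set of edges it traverses an odd number of times. This is a homomorphism from $\pi_1(G_r)$ on to the binary cycle space, and it maps the generators to short cycles.

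(ii) As $\phi$ preserves the lengths of cycles, $\phi p_r$ and $p'_r$ are coverings of~$G'$ with the same characteristic subgroup. So they are isomorphic, which gives~$\hat\phi$. The other assertions hold because the deck transformations are precisely the lifts of the identity.\footnote{Since $r\ge1$, loops lift to loops. So it does not matter in which direction $\phi$ is taken to map a loop.}

(iii) By (ii), and since $\cD_r$ is transitive on fibres, vertices of~$G_r$ lie in one orbit of $\Aut(G_r)$ whenever their projections lie in one orbit of $\Aut(G)$.
\end{proof}

\subsection{Tight separations}

Our next lemma is the only place where generation by short cycles is used. For minimal cutsets it is due to Babson and Benjamini~\cite{BB}, and the proof by parity follows Tim\'ar~\cite[Theorem~5.1]{Timar}.

\begin{lemma}\label{lem:close}
Let $X$ be $r$-generated, and let $S$ be the separator of a tight separation of~$X$. However $S$ is partitioned into two non-empty sets $S_1$ and~$S_2$, some vertex in~$S_1$ is close to some vertex in~$S_2$.
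\end{lemma}

\begin{proof}
Let $K,K'$ be distinct components of $X-S$ with $\partial K=\partial K'=S$, and let $F_i$ be the set of edges between $K$ and~$S_i$. Join a vertex in~$S_1$ to a vertex in~$S_2$ by one path through~$K$ and another through~$K'$. The resulting cycle has exactly one edge in~$F_1$. As it is a sum of short cycles, some short cycle has an odd number of edges in~$F_1$. That cycle has an even number of edges in the cut $F_1\cup F_2$, so it also has an edge in~$F_2$. It thus meets both $S_1$ and~$S_2$.
\end{proof}

The following consequence holds in all connected, locally finite graphs~\cite{TW,EKT}, but is particularly easy in our setting.

\begin{lemma}\label{lem:finite}
Let $X$ be $r$-generated and $k\in\mathbb N$. The tight separations of~$X$ of order at most~$k$ form a point-finite set, and every separation of~$X$ crosses only finitely many of them.
\end{lemma}

\begin{proof}
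If the separator of such a separation contains a vertex~$v$, then by Lemma~\ref{lem:close} it lies within distance $kr/2$ of~$v$. There are finitely many such separators, and each belongs to only finitely many separations.

Now let $\{A,B\}$ be any separation, and choose a finite connected set $Z\supseteq A\cap B$. All but finitely many tight separations $\{C,D\}$ of order at most~$k$ have a separator that avoids~$Z$. For these we have $Z\subseteq C\setminus D$, say. The graph $X[D]$ is connected, by tightness, and it avoids $A\cap B$. So $D\subseteq A\setminus B$, say, and then $(D,C)\le(A,B)$.
\end{proof}

\section{Displaying global structure}\label{sec:global}

\noindent
In this section we make the statements of Theorems~\ref{thm:finite} and~\ref{thm:general} precise, and construct the nested sets whose orbits we are going to count.

\subsection{Tangles}

Let $\ell\in\mathbb N\cup\{\aleph_0\}$. A \emph{tangle}~\cite{GMX} of order~$\ell$ in~$X$ is an orientation~$\tau$ of the set of all separations of order~$<\ell$ such that $X[A_1]\cup X[A_2]\cup X[A_3]\ne X$ for all $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau$, distinct or not. Two properties follow at once, in each case provided that $\tau$ orients the separation in the conclusion:
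\begin{enumerate}[label=(P\arabic*)]
\item if $\vs\le\vt\in\tau$, then $\vs\in\tau$;
\item if $\vs,\vt\in\tau$, then $\vs\vee\vt\in\tau$.
\end{enumerate}
A separation \emph{distinguishes} two tangles if they both orient it, and do so differently. It distinguishes them \emph{efficiently} if no separation of smaller order does, and it is then \emph{relevant}. The graph~$X$ is \emph{tangle-accessible} if its relevant separations have bounded order.

The following fact is well known; see \cite[Lemma~6.1]{EKT}.

\begin{lemma}\label{lem:tight}
Relevant separations are tight.
\end{lemma}

\begin{proof}
Let $\{A,B\}$ distinguish $\tau\ni(A,B)$ efficiently from $\tau'\ni(B,A)$, and put $S:=A\cap B$. Move the finitely many components of $X[B\setminus A]$ from~$B$ to~$A$, one at a time. We end with $(V,S)$, which is not in~$\tau$. So moving some component~$K$ takes us from a separation $(A',B')\in\tau$ to a separation $(A'',B'')$ with $(B'',A'')\in\tau$.

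The graphs $X[A']$, $X[B'']$ and $X[K\cup\partial K]$ cover~$X$, so $\tau$ contains $(V\setminus K,\,K\cup\partial K)$. The tangle~$\tau'$ does not, because $X[B]$ and $X[V\setminus K]$ cover~$X$. This separation has separator $\partial K\subseteq S$, so $\partial K=S$ by efficiency. By symmetry, $A$ contains such a component too.
\end{proof}

\subsection{The $r$-global structure of $G$}

Let $X$ be $r$-generated and $k\in\mathbb N$. For a separation~$s$ of~$X$, let $x_k(s)$ be the number of relevant separations of order at most~$k$ that cross~$s$. This is finite by Lemmas~\ref{lem:finite} and~\ref{lem:tight}.

\begin{definition}\label{def:N}
For every two tangles in~$X$ that are distinguished by a separation of order at most~$k$, choose all those separations that minimise~$x_k$ among the separations distinguishing them efficiently. Let $N_k(X)$ be the set of all the separations chosen.

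If $X$ is tangle-accessible, then $N_k(X)$ is the same set for all large enough~$k$; we denote it by~$N(X)$.
\end{definition}

\noindent
This $N(X)$ is the set of \cite[Definition~5.2]{DJKK}. All these sets are preserved by graph isomorphisms.

\begin{definition}[{\cite[Definition~5.4]{DJKK}}]\label{def:global}
Let $G$ be connected and locally finite, with $G_r$ tangle-accessible. The \emph{$r$-global structure} of~$G$ is the pair $(N(G_r),\cD_r)$. A decomposition of~$G$ \emph{displays} it if it arises, as in Construction~\ref{con:project}, by projecting along~$p_r$ a tree-decomposition induced by~$N(G_r)$.
\end{definition}

\noindent
For a disconnected finite graph, these notions are applied to each component.

\subsection{The sets $N_k$ are nested}

The two lemmas below are due to Carmesin and Kurkofka~\cite{CK}; minimising the number of crossings is a device used earlier by Kr\"on~\cite{Kroen}. Working with tangles, rather than with the more general entanglements of~\cite{CK}, shortens the case analysis. Fix an $r$-generated graph~$X$ and $k\in\mathbb N$, and write $x:=x_k$.

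\begin{lemma}\label{lem:corners}
If two relevant separations $s,t$ of order at most~$k$ cross, then any opposite corners $c,d$ of $s$ and~$t$ satisfy $x(c)+x(d)<x(s)+x(t)$.
\end{lemma}

\begin{proof}
Let $\fw c=\vs\vee\vt$ and $\fw d=\sv\vee\tv$, and consider any separation~$u$. If $u$ is nested with $s$ or~$t$, it has an orientation below $\fw c$ or~$\fw d$, and so is nested with $c$ or~$d$.

If $u$ is nested with both $s$ and~$t$, then one and the same orientation~$\vu$ lies below an orientation of~$s$ and below an orientation of~$t$; otherwise $s$ and~$t$ would be nested. Now $\vu\le\fw c$ unless both $\vu\le\sv$ and $\vu\le\tv$, in which case $\vu\le\bw c$. So $u$ is nested with~$c$, and likewise with~$d$.

Thus $u$ crosses at most as many of $c,d$ as of $s,t$. For $u=s$ it crosses fewer.
\end{proof}

\begin{lemma}\label{lem:nested}
The set $N_k(X)$ is nested.
\end{lemma}

\begin{proof}
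Suppose that $s$, chosen for the tangles $\sigma,\sigma'$, crosses~$t$, chosen for $\tau,\tau'$. We may assume that $|s|\le|t|$, and that $x(s)\le x(t)$ if $|s|=|t|$. Then $\tau$ and~$\tau'$ both orient~$s$. Let $\vs=(A,B)$ and $\vt=(C,D)$ be the orientations in~$\tau$, so that $\tv\in\tau'$.

Call a corner~$c$ \emph{large} if either $|c|>|t|$, or $|c|=|t|$ and $x(c)\ge x(t)$. If $\vs\vee\vt$ has order at most~$|t|$, it lies in~$\tau$ by (P2) but not in~$\tau'$ by (P1), so it distinguishes these tangles. By the choice of~$t$, therefore, $\vs\vee\vt$ is large. In the same way, the corner formed by~$\tv$ and the orientation of~$s$ in~$\tau'$ is large.

Assume first that $\sv\in\tau'$. Then the opposite corners $\vs\vee\vt$ and $\sv\vee\tv$ are both large. By~\eqref{eq:modular}, they both have order $|t|=|s|$. So their values of~$x$ sum to at least $2x(t)\ge x(s)+x(t)$, contrary to Lemma~\ref{lem:corners}.

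Assume now that $\vs\in\tau'$. Then $\vs\vee\vt$ and $\vs\vee\tv$ are large. By~\eqref{eq:modular}, the corners opposite to them,
\[
\sv\vee\tv=(B\cup D,A\cap C)\qquad\text{and}\qquad\sv\vee\vt=(B\cup C,A\cap D),
\]
have order at most~$|s|$. One of $\sigma,\sigma'$ contains $\sv=(B,A)$, say $\sigma$ does. Since $X[B]$, $X[A\cap C]$ and $X[A\cap D]$ cover~$X$, the tangle~$\sigma$ contains one of the two displayed corners,~$\fw c$. By (P1), $\sigma'$ does not. So $|c|=|s|$ and $x(c)\ge x(s)$, by the choice of~$s$. The corner~$d$ opposite to~$c$ is large, and has order~$|t|$ by~\eqref{eq:modular}. Hence $x(d)\ge x(t)$, again contrary to Lemma~\ref{lem:corners}.
\end{proof}

\section{Local covers are tangle-accessible}\label{sec:count}

\noindent
Throughout this section, $X$ is $r$-generated. For a vertex~$v$, let $U_v$ be the set of vertices at distance at most $r/2+1$ from~$v$. So $U_v$ contains every vertex close to~$v$ together with all its neighbours. The \emph{trace} of an oriented separation $(A,B)$ on a set~$U$ is the pair $(A\cap U,B\cap U)$. Oriented separations with the same trace on~$U$ \emph{agree} on~$U$.

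\begin{lemma}\label{lem:key}
Let $N$ be a nested set of tight separations of~$X$ of bounded order. For every $\vs\in\vN$ there is a vertex~$v$ such that $\vs$ is the greatest of the elements of~$\vN$ that agree with it on~$U_v$.
\end{lemma}

\begin{proof}
Let $\vs=(A,B)$ and $S:=A\cap B$. We begin with an observation:
\begin{equation}\label{eq:comparable}
\parbox{0.8\textwidth}{\itshape If $\vt,\vu\in\vN$ both agree with $\vs$ on the neighbours of some vertex $w\in S$, then they are comparable.}
\end{equation}
Indeed, as $s$ is tight, $w$ has neighbours $a\in A\setminus B$ and $b\in B\setminus A$. The position of~$a$ rules out $\vt\le\uv$, and that of~$b$ rules out $\uv\le\vt$. Since $t$ and~$u$ are nested, this proves~\eqref{eq:comparable}.

For $v\in S$, let $L_v$ be the set of elements of~$\vN$ that agree with $\vs$ on~$U_v$. This is a chain by~\eqref{eq:comparable}. It is finite by Lemma~\ref{lem:finite}, since all its elements have $v$ in their separator. If the lemma fails, then $\vs$ has a successor $\vt_{\!v}$ in~$L_v$ for every $v\in S$.

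We claim that $\vt_{\!v}=\vt_{\!w}$ whenever $v,w\in S$ are close. The neighbours of~$w$ lie in both $U_v$ and~$U_w$. So by~\eqref{eq:comparable} the two successors are comparable, say
\[
\vs<\vt_{\!v}\le\vt_{\!w}.
\]
Since $\vs$ and $\vt_{\!w}$ agree on~$U_w$, every separation between them agrees with them there. Hence $\vt_{\!v}\in L_w$. As $\vt_{\!w}$ is the successor of~$\vs$ in~$L_w$, the claim follows.

By Lemma~\ref{lem:close} for~$s$, all the $\vt_{\!v}$ are therefore one separation $\vt>\vs$, which agrees with~$\vs$ on $\bigcup_{v\in S}U_v$. So the separator of~$t$ contains~$S$, but no other vertex close to a vertex of~$S$. By Lemma~\ref{lem:close} for~$t$, this separator equals~$S$. Finally, every component of $X-S$ contains a neighbour of~$S$, so it lies on the same side of~$\vt$ as of~$\vs$. Thus $\vt=\vs$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:orbits}
Let $\Gamma$ be a group of automorphisms of~$X$ with $n<\infty$ orbits on~$V$, and assume that $|U_v|\le m$ for all~$v$. Then every $\Gamma$-invariant nested set~$N$ of tight separations of bounded order has at most $3^mn$ orbits under~$\Gamma$.
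\end{corollary}

\begin{proof}
Let $V_0$ consist of one vertex from each orbit. Apply Lemma~\ref{lem:key} to any $\vs\in\vN$, and choose $\gamma\in\Gamma$ so that $v_0:=\gamma v\in V_0$. Then $\gamma\vs$ is the greatest element of~$\vN$ with its trace on~$U_{v_0}$, so it is determined by~$v_0$ and that trace. There are $n$ choices for~$v_0$, and at most $3^m$ traces on~$U_{v_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Let $k\in\mathbb N$. The set $N_k(X)$ is invariant under $\Aut(X)$ and has bounded order. Its elements are tight by Lemma~\ref{lem:tight} and nested by Lemma~\ref{lem:nested}. So it has at most $3^mn$ orbits, by Corollary~\ref{cor:orbits}, and its elements have at most $3^mn$ different orders.

Every relevant separation of order at most~$k$ distinguishes some two tangles efficiently, and $N_k(X)$ contains a separation of the same order chosen for these tangles. Hence at most $3^mn$ of the numbers up to~$k$ are orders of relevant separations. As $k$ was arbitrary, the theorem follows.
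\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:cover}, the cover~$G_r$ is $r$-generated and quasi-transitive. In particular, its balls of radius $r/2+1$ have bounded size. So $G_r$ is tangle-accessible by Theorem~\ref{thm:orders}, and $N(G_r)=N_k(G_r)$ for some~$k$. This set is $\cD_r$-invariant, and it distinguishes every two distinguishable tangles efficiently. By Lemmas~\ref{lem:tight}, \ref{lem:nested} and~\ref{lem:finite}, it is a nested and point-finite set of proper separations.

By Lemma~\ref{lem:tree}, it induces a unique tree-decomposition $(V_z)_{z\in T}$ of~$G_r$. By Lemma~\ref{lem:project}, this projects to an honest decomposition of~$G$ of finite spread, with model $H=T/\cD_r$. That is the unique decomposition of~$G$ that displays its $r$-global structure.

It remains to check that it is canonical. Let $\phi\colon G\to G'$ be an isomorphism, and let $\hat\phi$ be a lift as in Lemma~\ref{lem:cover}(ii). Then $\hat\phi$ maps $N(G_r)$ to $N(G'_r)$, and so defines an isomorphism $T\to T'$ of the decomposition trees that respects bags. As $\hat\phi\cD_r\hat\phi^{-1}=\cD'_r$, this descends to an isomorphism $\psi_\phi\colon H\to H'$. For $h=\cD_rz$ we have
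\[
\phi(G_h)=\phi p_r(G_r[V_z])=p'_r\hat\phi(G_r[V_z])=G'_{\psi_\phi(h)}.
\]
The map $\psi_\phi$ does not depend on the choice of~$\hat\phi$, because lifts differ only by deck transformations. Since a composition of lifts is a lift of the composition, $\psi_{\phi'\phi}=\psi_{\phi'}\psi_\phi$.

The assertion about groups follows because their Cayley graphs with respect to finite generating sets are connected, locally finite and vertex-transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume that $G$ is connected, since isomorphisms map components to components. Finite graphs are quasi-transitive, so Theorem~\ref{thm:general} provides the decomposition. Its model~$H$ is connected, and the edges of~$H$ correspond to the $\cD_r$-orbits of~$N(G_r)$. The group~$\cD_r$ has $|G|$ orbits on the vertices of~$G_r$. If $G$ has maximum degree~$\Delta$, then so does~$G_r$, and Corollary~\ref{cor:orbits} yields
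\[
|E(H)|\le 3^m\,|G|\qquad\text{for}\qquad m=1+\Delta+\dots+\Delta^{\lfloor r/2\rfloor+1}.
\]
In particular, $H$ is finite.
\end{proof}

\end{document}
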